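\documentclass[3p,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\WW{\mathcal W}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\dv{\mathrm{div}}
\def\de{\partial}
\newcommand{\nm}[1]{\left\| #1 \right\|}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{A short proof of the strong confinement limit for a nonlinear Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alasio, Bruna and Carrillo showed that a nonlinear nonlocal Fokker--Planck equation in the whole space becomes the no-flux problem on a bounded domain when the potential is sent to infinity outside that domain. We give a short proof of their two convergence theorems. A single passage to the limit covers linear, nonlinear and degenerate diffusion. It takes place at a fixed time, where Rellich's theorem suffices, and uses no lemma of Aubin--Lions type. In the $L^2$ setting, one test function replaces the separate energy estimates and allows nonlinear diffusion and interaction together. In the free energy setting, we make explicit, and weaken, a condition on the interaction at infinity on which the original proof relies.
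\end{abstract}

\begin{keyword}
Fokker--Planck equations \sep strong confinement \sep no-flux conditions \sep degenerate diffusion
\MSC 35B30 \sep 35K61 \sep 35Q84
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

We study the nonlinear Fokker--Planck equation
\begin{equation}\label{eq:bounded}
\de_t u=\dv\left[\nabla\phi(u)+u\nabla V_0+u\,\nabla W*u\right],\qquad x\in\Omega,\ t>0,
\end{equation}
for a density $u\ge0$ with no flux through $\de\Omega$. Here $\Omega\subset\RR^d$, $d\ge1$, is a bounded connected open set with Lipschitz boundary. The equation describes particles that diffuse according to $\phi$, move in an external potential $V_0$ and interact through $W$. It appears, for instance, in models of granular media \cite{CMV} and of biological aggregation \cite{TBL}.

The wall $\de\Omega$ can be replaced by a steep potential. One then solves
\begin{equation}\label{eq:whole}
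\de_t u_k=\dv\left[\nabla\phi(u_k)+u_k\nabla V_k+u_k\,\nabla W*u_k\right],\qquad x\in\RR^d,\ t>0,
\end{equation}
where $V_k=V_0$ in $\Omega$ and $V_k\to\infty$ outside $\overline\Omega$. Alasio, Bruna and Carrillo \cite{ABC} proved that $u_k$ converges to a solution of \eqref{eq:bounded}, both for $L^2$ solutions and for free energy solutions. Our purpose is to give a simpler proof of these two theorems.

For local non-degenerate equations, a related approximation had been justified with barriers by Alexander and Kim \cite{AK}. Later results concern convex domains. The weighted porous medium equation is treated by gradient flow methods in \cite{CEHT}. For linear diffusion and a quadratic wall, the limit of the confining force is identified in \cite{SCK} and rates are obtained in \cite{SKC}. For general $\phi$ and $\Omega$, the only proof we know is that of \cite{ABC}. It distinguishes four cases and splits the weak formulation into six terms. Compactness comes from the Aubin--Lions lemma and two of its nonlinear variants \cite{CJL,Mou}, supported by higher integrability, Sobolev embeddings and interpolation.

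We pass to the limit only once. Both settings give the same three bounds, and these imply that, along a subsequence, $u_k(t)$ converges weakly for every $t$. At a fixed time, and along indices for which the dissipation is bounded, Rellich's theorem identifies the limit of the flux. The other indices are handled by subtracting a small multiple of the dissipation and applying dominated convergence. The argument only requires $\phi$ to be an increasing homeomorphism, so degeneracy plays no role.

Several ingredients are borrowed. The function $P$ of Section~\ref{sec:L2} and the use of the dissipation to control the flux outside $\Omega$ come from \cite{ABC}. The lower bound for the entropy by a moment is as in \cite{JKO}. Weak limits at every time and closure of the flux under bounded dissipation are familiar from the theory of gradient flows \cite{AGS}, and Rossi and Savar\'e \cite{RS} developed the approach to compactness through information at fixed times. The subtraction device is that of the Brezis--Lieb lemma \cite{BL}, and uniqueness is proved by the usual $H^{-1}$ argument \cite{BRB,BS}. Our contributions are the reduction of all cases to one such argument and the test function of Lemma~\ref{lem:L2}, which we have not seen used for this problem.

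Section~\ref{sec:outline} states the results and compares their hypotheses with those of \cite{ABC}. Sections~\ref{sec:L2} and~\ref{sec:entropy} contain one estimate each. Section~\ref{sec:limit} contains the passage to the limit and the proofs of the theorems.

\section{Outline of the results}\label{sec:outline}

Fix $T>0$ and write $Q_T=\RR^d\times[0,T]$ and $\Omega_T=\Omega\times[0,T]$. Functions on $\Omega$ are extended by zero, in particular inside convolutions. Constants $C$ do not depend on $k$ or $t$.

\begin{defi}[Sequence of potentials]\label{def:Vk}
Let $V_0\in\WW^{1,\infty}(\Omega)$ and $\Omega_k=\{x:\operatorname{dist}(x,\Omega)<1/k\}$. Throughout the paper, $V_k\in\WW^{1,\infty}_{loc}(\RR^d)$ satisfies
\[
V_k\ge0,\qquad V_k=V_0\ \text{ in }\Omega,\qquad V_k\ge k\ \text{ in }\Omega_k^c .
\]
\end{defi}

This includes both families of potentials in \cite{ABC}, where the proofs also use $V_k\ge0$. Note that $|\Omega_k\setminus\Omega|\to|\de\Omega|=0$.

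\begin{defi}[Weak solution]\label{def:weak}
Let $(U,V)$ be $(\Omega,V_0)$ or $(\RR^d,V_k)$. A family of non-negative functions $u(t)\in L^1(U)$, $t\in[0,T]$, is a weak solution in $U$ with datum $u_0$ if the following holds. For every ball $B$, we have $\phi(u(t))\in\WW^{1,1}(U\cap B)$ for a.e.\ $t$, and both $u$ and the flux
\[
J=\nabla\phi(u)+u\nabla V+u\,\nabla W*u
\]
are integrable on $(U\cap B)\times(0,T)$. Moreover, for all $t\in[0,T]$ and $\eta\in C_c^\infty(Q_T)$,
\begin{equation}\label{eq:weak}
\int_U u(t)\eta(t)\dd x-\int_U u_0\,\eta(0)\dd x=\int_0^t\!\int_U\left(u\,\de_t\eta-J\cdot\nabla\eta\right)\dd x\dd\tau .
\end{equation}
\end{defi}

For $U=\Omega$ the test functions need not vanish on $\de\Omega$, so \eqref{eq:weak} contains the no-flux condition. It is the weak formulation of \cite{ABC}, with a misprinted sign corrected. We write $J_k$ for the flux of $u_k$. It vanishes a.e.\ on $\{u_k=0\}$, and quotients by $u_k$ are set to zero there.

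\subsection{\texorpdfstring{$L^2$}{L2} setting, main results}

\begin{hyp}[$L^2$ setting]\label{hyp:L2}
\leavevmode
\begin{enumerate}
\item $0\le u_0\le M_0$, and $u_0=0$ outside $\Omega$.
\item $W$ and each $V_k$ belong to $\WW^{1,\infty}(\RR^d)$.
\item $\phi(s)=s+\sigma(s)$ with $\sigma\in C^1([0,\infty))$ and $\sigma(0)=0$. Either $\sigma=0$ or, for some $\mu>0$ and $b\ge a>0$,
\begin{equation}\label{eq:growth}
\mu s^a\le\sigma'(s)\le\mu^{-1}s^b\qquad\text{for all }s\ge0 .
\end{equation}
\end{enumerate}
\end{hyp}

\begin{defi}[$L^2$ solution]\label{def:L2}
An $L^2$ solution in $U$ is a weak solution of constant mass such that
\begin{gather*}
u\in L^2(0,T;H^1(U))\cap C([0,T];L^2(U)),\\
\nabla\phi(u)\in L^2(U\times(0,T)),\qquad \de_tu\in L^2(0,T;H^1(U)').
\end{gather*}
\end{defi}

\begin{theor}[$L^2$ setting]\label{thm:L2}
Let Assumption~\ref{hyp:L2} hold and let $u_k$ be $L^2$ solutions of \eqref{eq:whole} with datum $u_0$. Then \eqref{eq:bounded} has exactly one $L^2$ solution $u$ with datum $u_0$. The whole sequence $u_k$ converges to $u$, strongly in $L^1(Q_T)$ and $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1(\Omega))$.
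\end{theor}

\begin{rem}
Theorem~\ref{thm:L2} contains \cite[Theorem 1]{ABC}, which requires in addition that $\sigma=0$ or $W=0$. The remaining case is left open at the end of Section 3 of that paper. Constant mass and non-negativity are not extra requirements. The former is \eqref{eq:weak} for $\eta=1$, a test function admitted in \cite{ABC}. For the latter, suppose as in \cite{ABC} that $\nabla W\in L^1\cap L^\infty\subset L^2$ and that $\phi$ is extended to $\RR$ with $\phi'\ge1$. Then the drift is bounded, and testing with $\min\{u_k,0\}$ gives $u_k\ge0$ by Gronwall's lemma.
\end{rem}

\subsection{Free energy setting, main results}

\begin{hyp}[Free energy setting]\label{hyp:ent}
\leavevmode
\begin{enumerate}
\item $u_0$ is a probability density, and $u_0=0$ outside $\Omega$.
\item $W\in\WW^{1,\infty}_{loc}(\RR^d)$ is symmetric and non-negative.
\item $\phi\in C^1([0,\infty))$ is strictly increasing, $\phi(0)=0$ and $\liminf_{s\to\infty}\phi'(s)>0$.
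\item Put $\underline W(y)=\inf_{x\in\Omega}W(x-y)$. For every $\eps>0$ there is $C_\eps$ such that, for all $k$, all $x\in\Omega$ and a.e.\ $y\in\RR^d$,
\begin{equation}\label{eq:tail}
|\nabla W(x-y)|\le C_\eps+\eps\left(|y|^2+V_k(y)+\underline W(y)\right).
\end{equation}
\end{enumerate}
\end{hyp}

Point 3 allows both $\phi(s)=s+\sigma(s)$ and the degenerate diffusion $\phi=\sigma$, with $\sigma$ as in \eqref{eq:growth}. Point 4 is discussed in Remark~\ref{rem:scope}. Let $\mathcal P_2$ denote the $2$-Wasserstein space, and define the free energy by
\[
E_k[f]=\int_{\RR^d}\Big[\Theta(f)+V_kf+\frac12f\,(W*f)\Big]\dd x,\qquad
\Theta(s)=\int_0^s\!\int_1^r\frac{\phi'(\tau)}{\tau}\dd\tau\dd r .
\]

\begin{defi}[Free energy solution]\label{def:ent}
A free energy solution of \eqref{eq:whole} is a weak solution $u_k\in C([0,T];\mathcal P_2(\RR^d))$ such that, for all $t\in[0,T]$,
\begin{equation}\label{eq:EDI}
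E_k[u_k(t)]+\int_0^t\!\int_{\RR^d}\frac{|J_k|^2}{u_k}\dd x\dd\tau\le E_k[u_0]<\infty .
\end{equation}
\end{defi}

In \cite{ABC}, solutions are by definition gradient flows of $E_k$, and the estimates presuppose finite initial energy. Inequality \eqref{eq:EDI} is the only part of the gradient flow property that we keep.

\begin{theor}[Free energy setting]\label{thm:ent}
Let Assumption~\ref{hyp:ent} hold and let $u_k$ be free energy solutions of \eqref{eq:whole} with datum $u_0$. Every subsequence of $u_k$ has a further subsequence that converges, strongly in $L^1(Q_T)$ and weakly in $L^1(\RR^d)$ at every time, to a weak solution $u$ of \eqref{eq:bounded}. Moreover, $\phi(u)\in L^2(0,T;\WW^{1,1}(\Omega))$, $u\in C([0,T];\mathcal P_2(\Omega))$ and $u(0)=u_0$.
\end{theor}

\begin{rem}[Comparison with the original statement]\label{rem:scope}
Theorem~\ref{thm:ent} is \cite[Theorem 2]{ABC}, without the quadratic growth of $V_k$ and with two features of the original proof made explicit.

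First, convergence holds along subsequences. The proof in \cite{ABC} also extracts them, and does not address uniqueness of the limit.

Second, the statement in \cite{ABC} puts no condition on $W$ at infinity, but the proof needs one. In Section 4.2 there, $\nabla W*u_k$ is bounded on $\Omega$ in terms of the mass and a supremum of $|\nabla W|$. Since $u_k$ lives on all of $\RR^d$, this step requires $\nabla W\in L^\infty(\RR^d)$. Condition \eqref{eq:tail} is much weaker. It holds for \emph{every} sequence $V_k$ in each of the following cases:
\begin{itemize}
\item $|\nabla W(z)|=o(|z|^2)$ at infinity;
\item $W(z)\ge c|z|^p-C$ and $|\nabla W(z)|=o(|z|^p)$, for some $c,p>0$;
\item $W$ is convex and $W(z+z')\le c\,(1+W(z)+W(z'))$, as in the existence theory of \cite{AGS} invoked in \cite{ABC}. Indeed, for every $R>0$,
\[
R\,|\nabla W(x-y)|\le\max_{|e|=1}W(x-y+Re)\le C_R+c\,\underline W(y).
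\]
\end{itemize}
It also holds for \emph{every} $W$, provided that $V_k(y)\ge|y|\nm{\nabla W}_{L^\infty(\Omega-y)}$ outside a fixed ball. Pairs $(W,V_k)$ that violate \eqref{eq:tail} are covered neither by the argument of \cite{ABC} nor by ours, and we make no claim about them.
\end{rem}

\subsection{Bounds common to both settings}

We measure the dissipation by
\[
D_k(t)=\int_{\RR^d}\frac{|J_k(t)|^2}{u_k(t)+e^{-V_k}}\dd x .
\]
The next two sections establish the following properties, one setting at a time.
\begin{enumerate}
\item[(B1)] The functions $u_k(t)$ have a common mass $m$ and are equi-integrable, that is, $\sup_{k,t}\int_Au_k(t)\dd x\to0$ as $|A|\to0$.
\item[(B2)] $\int_0^TD_k\dd t\le C$.
\item[(B3)] $\int_{\Omega^c}\left(1+|\nabla W(x-y)|\right)u_k(y,t)\dd y\to0$ as $k\to\infty$, uniformly in $(x,t)\in\Omega_T$.
\end{enumerate}

\section{Analysis via \texorpdfstring{$L^2$}{L2} estimates}\label{sec:L2}

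In this section the hypotheses of Theorem~\ref{thm:L2} are in force. Letting $s\to0$ in \eqref{eq:growth} shows that $a=b$. Hence, with $\kappa=\mu^{-2}\ge1$, or $\kappa=1$ if $\sigma=0$,
\begin{equation}\label{eq:kappa}
\phi'(r)\le\kappa\,\phi'(s)\qquad\text{for }0\le r\le s .
\end{equation}
Set
\[
\gamma(s)=\exp\int_0^s\frac{\sigma'(r)}{r}\dd r,\qquad P(s)=s\gamma(s).
\]
The function $\gamma\ge1$ is non-decreasing and $P'=\gamma\phi'\ge1$, so $P$ is a $C^1$ diffeomorphism of $[0,\infty)$. For given $k$, define $w=w(x,s)$ by
\begin{equation}\label{eq:w}
P(w)=e^{V_k(x)}P(s),\qquad\text{so that}\qquad s\le w\le e^{V_k(x)}s,
\end{equation}
and put $w_k=w(x,u_k)$. Thus $w_k$ is the density that, at zero potential, would be in equilibrium with $u_k$. We test the equation with $\phi(w_k)$. For linear diffusion this is the function $e^{V_k}u_k$ used in \cite{ABC}.

\begin{lem}[Weighted energy estimate]\label{lem:L2}
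For all $k$ and $t$,
\[
\int_{\RR^d}u_k(t)^2\dd x+\int_{Q_T}\frac{w_k}{u_k}\,|J_k|^2\dd x\dd\tau\le C .
\]
\end{lem}

\begin{proof}
We drop the index $k$. The field $v=\nabla W*u$ satisfies $|v|\le m\nm{\nabla W}_{L^\infty}$, and $J\in L^2(Q_T)$. Since $P'/P=\phi'(s)/s$, logarithmic differentiation of \eqref{eq:w} gives, for $s>0$,
\begin{equation}\label{eq:dw}
\de_s\phi(w)=\frac ws\,\phi'(s),\qquad\nabla_x\phi(w)=w\nabla V .
\end{equation}
By \eqref{eq:kappa} and $w\le\phi(w)$, it follows that
\begin{equation}\label{eq:sw}
\de_s(sw)=w\Big(1+\frac{\phi'(s)}{\phi'(w)}\Big)\le(1+\kappa)\,\phi(w).
\end{equation}

For $M>0$, let $F(x,s)=\phi(\min\{w,M\})$ and $H(x,s)=\int_0^sF(x,r)\dd r$. Then $F(x,0)=0$, and \eqref{eq:w} and \eqref{eq:dw} give $|\de_sF|\le c$ and $|\nabla_xF|\le cs$, with $c=c(k,M)$. Hence $F(x,u)\in L^2(0,T;H^1(\RR^d))$ and, with $w$ now evaluated at $s=u$,
\[
\nabla\left[F(x,u)\right]=\frac wu\,(J-uv)\,\mathbf 1_{\{0<w<M\}} .
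\]
Moreover, $\frac{\mathrm d}{\mathrm dt}\int H(x,u)\dd x=\langle\de_tu,F(x,u)\rangle$. Indeed, this holds for the time mollifications $u^\delta$ of $u$. It passes to the limit because, locally in time, $\de_tu^\delta$ converges strongly in $L^2(H^{-1})$ and $F(x,u^\delta)$ converges weakly in $L^2(H^1)$. The equation and Young's inequality now give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_{\RR^d}H(x,u)\dd x
&=-\int_{\{0<w<M\}}\frac wu\,J\cdot(J-uv)\dd x\\
&\le-\frac12\int_{\{0<w<M\}}\frac wu\,|J|^2\dd x+\frac12\int_{\{w<M\}}uw\,|v|^2\dd x .
\end{align*}
By \eqref{eq:sw}, $uw\le(1+\kappa)H(x,u)$ wherever $w<M$. Since $u_0$ vanishes outside $\Omega$, we also have $\int H(x,u_0)\dd x\le m\,\phi(M_0e^{\sup V_0})$. Gronwall's lemma yields
\[
\int_{\RR^d}H(x,u(t))\dd x+\frac12\int_0^t\!\int_{\{0<w<M\}}\frac wu\,|J|^2\dd x\dd\tau\le C,
\]
with $C$ independent of $k$ and $M$. As $M\to\infty$, $H(x,s)$ increases to a limit that is at least $s^2/2$, and we conclude by monotone convergence.
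\end{proof}

\begin{rem}
Inequality \eqref{eq:kappa} serves only to absorb the interaction term. For $W=0$ it is enough that $\sigma'\ge0$ and $\int_0^1\sigma'(r)r^{-1}\dd r<\infty$. The two cases considered in \cite{ABC} therefore do not depend on the observation that $a=b$.
\end{rem}

\begin{cor}\label{cor:L2}
Properties (B1)--(B3) hold in the $L^2$ setting.
\end{cor}

\begin{proof}
The $L^2$ bound gives (B1). Let $K>0$. On $\{u_k>0\}$ we have $u_k/w_k=e^{-V_k}\gamma(w_k)/\gamma(u_k)$. Considering $w_k\ge K$ and $w_k<K$ separately, we get
\begin{equation}\label{eq:weight}
\frac{u_k}{w_k}\le\frac{u_k}{K}+\gamma(K)e^{-V_k}.
\end{equation}
With $K=1$, this and Lemma~\ref{lem:L2} give (B2).

Next, fix $j$ and take $\chi\in C_c^\infty(\Omega_j)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega_{2j}$. For $k\ge2j$ we have $V_k\ge k$ on the support of $\nabla\chi$. Conservation of mass, \eqref{eq:weak}, the Cauchy--Schwarz inequality and \eqref{eq:weight} give
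\[
\int_{\Omega_j^c}u_k(t)\dd x\le\int_{\RR^d}(1-\chi)u_k(t)\dd x
=\int_0^t\!\int_{\RR^d}J_k\cdot\nabla\chi\dd x\dd\tau
\le C_j\Big(\frac1K+\gamma(K)e^{-k}\Big)^{1/2}.
\]
The mass in $\Omega_j\setminus\Omega$ is at most $C|\Omega_j\setminus\Omega|^{1/2}$. Let $k$, then $K$, then $j$ tend to infinity. Since $\nabla W$ is bounded, (B3) follows.
\end{proof}

\section{Analysis via free energy estimates}\label{sec:entropy}

In this section the hypotheses of Theorem~\ref{thm:ent} are in force. Subscripts $\pm$ denote positive and negative parts.

\begin{lem}[Uniform bounds]\label{lem:ent}
For all $k$ and $t$,
\[
\int_{\RR^d}\Big[\Theta_+(u_k(t))+\big(|x|^2+V_k+W*u_k(t)\big)u_k(t)\Big]\dd x+\int_{Q_T}\frac{|J_k|^2}{u_k}\dd x\dd\tau\le C .
\]
\end{lem}

\begin{proof}
Let $A(t)$ be the double integral in \eqref{eq:EDI}, and let $N(t)^2=\int|x|^2u_k(t)\dd x$. With $L=\max_{[0,1]}\phi'$, we have $\Theta(s)\ge L(s\log s-s)$ for $s\le1$, and $\Theta$ increases for $s\ge1$. Hence, for all $x$,
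\[
\Theta_-(s)\le L\big(s+s(\log s)_-\big)\le L\big(s+|x|s+e^{-|x|/2}\big).
\]
For the last inequality, use $(\log s)_-\le|x|$ if $s\ge e^{-|x|}$, and $s(\log s)_-\le\sqrt s$ otherwise. Thus $\int\Theta_-(u_k(t))\dd x\le C(1+N(t))$. In particular, $A(T)$ is finite by \eqref{eq:EDI}.

It follows that $|x||J_k|\in L^1(Q_T)$, so a cut-off allows us to take $\eta=|x|^2$ in \eqref{eq:weak}. This gives $(N^2)'\le2N\sqrt{A'}$, and therefore $N(t)\le N(0)+\sqrt{TA(t)}$. Since $E_k[u_0]$ does not depend on $k$, \eqref{eq:EDI} implies, at time $t$,
\[
\int_{\RR^d}\Big[\Theta_+(u_k)+V_ku_k+\frac12u_k(W*u_k)\Big]\dd x+A(t)\le C\big(1+\sqrt{A(t)}\big).
\]
All terms on the left are non-negative. This bounds $A(t)$, and then $N(t)$ and the other terms.
\end{proof}

\begin{cor}\label{cor:ent}
Properties (B1)--(B3) hold in the free energy setting.
\end{cor}

\begin{proof}
Lemma~\ref{lem:ent} gives (B2), and also (B1) because $\Theta(s)/s\to\infty$ as $s\to\infty$. By the same lemma and (B1),
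\[
\int_{\Omega^c}u_k(t)\dd x\le\frac Ck+\int_{\Omega_k\setminus\Omega}u_k(t)\dd x\to0\qquad\text{uniformly in }t .
\]
For large $k$, at least half of the mass thus lies in $\Omega$, so that $\int\underline W\,u_k\dd y\le2\int u_k(W*u_k)\dd x\le C$. By \eqref{eq:tail}, the integral in (B3) is at most $(1+C_\eps)\int_{\Omega^c}u_k(t)\dd y+C\eps$. Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Passage to the limit and proofs of the main results}\label{sec:limit}

\subsection{Passage to the limit}

We recall three classical facts. A bounded equi-integrable sequence in $L^1(\Omega)$ has a weakly convergent subsequence (Dunford--Pettis). If it converges a.e., it converges in $L^1(\Omega)$ (Vitali). The embedding $\WW^{1,1}(\Omega)\subset L^1(\Omega)$ is compact (Rellich).

\begin{prop}\label{prop:limit}
Let $\phi$ be an increasing homeomorphism of $[0,\infty)$ and let $W\in\WW^{1,\infty}_{loc}(\RR^d)$. Let $u_k$ be weak solutions of \eqref{eq:whole} that satisfy (B1)--(B3), with a datum $u_0$ vanishing outside $\Omega$. Then \eqref{eq:bounded} has a weak solution $u$ with datum $u_0$ and flux $J$ such that, along a subsequence,
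\begin{gather*}
u_k\to u\ \text{ in }L^1(Q_T),\qquad J_k\to J\ \text{ in distributions},\\
u_k(t)\rightharpoonup u(t)\ \text{ in }L^1(\RR^d)\ \text{ for every }t .
\end{gather*}
Moreover, $t\mapsto u(t)$ is weakly continuous in $L^1(\Omega)$, and $\phi(u)\in L^2(0,T;\WW^{1,1}(\Omega))$.
\end{prop}

\begin{proof}
For every measurable set $A$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_A|J_k(t)|\dd x\le D_k(t)^{1/2}\Big(\int_A\big(u_k(t)+e^{-V_k}\big)\dd x\Big)^{1/2}.
\end{equation}

\emph{Step 1: a weak limit at every time.}
For $\eta\in C_c^\infty(\Omega)$, the functions $t\mapsto\int u_k(t)\eta\dd x$ are uniformly bounded and uniformly $\frac12$-H\"older continuous, by \eqref{eq:weak}, \eqref{eq:CS} and (B2). By the Arzel\`a--Ascoli theorem, they converge along one subsequence for all $\eta$ in a countable uniformly dense set. With (B1) and the Dunford--Pettis theorem, this gives $u_k(t)\rightharpoonup u(t)$ in $L^1(\Omega)$ for every $t$. By (B3) the convergence holds in $L^1(\RR^d)$. The limit inherits the equi-integrability and the H\"older bounds, so it is weakly continuous in time, and in particular it can be taken jointly measurable.

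Put $v_k=\nabla V_0+\nabla W*u_k$ and $v=\nabla V_0+\nabla W*u$ in $\Omega$. Split the convolution into integrals over $\Omega$ and $\Omega^c$. The kernel $\nabla W(x-y)$ is bounded for $x,y\in\Omega$, and the second integral is controlled by (B3). Hence, for large $k$ and every $t$,
\begin{equation}\label{eq:drift}
|v_k(t)|\le C,\qquad v_k(t)\to v(t)\qquad\text{a.e.\ in }\Omega .
\end{equation}

\emph{Step 2: the flux at a fixed time.}
Fix a ball $B\supset\Omega$ and a time $t$ at which all the $\phi(u_k(t))$ belong to $\WW^{1,1}(\Omega)$, and omit $t$ from the notation. We claim that, along any subsequence on which $D_k$ is bounded,
\begin{equation}\label{eq:claim}
u_k\to u\ \text{ in }L^1(\RR^d),\qquad
\phi(u_k)\rightharpoonup\phi(u)\ \text{ in }\WW^{1,1}(\Omega),\qquad
J_k\rightharpoonup J\ \text{ in }L^1(B),
\end{equation}
where $J=\nabla\phi(u)+uv$ in $\Omega$ and $J=0$ outside. As the limits are prescribed, we are free to pass to further subsequences.

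Outside $\Omega$, we have $\int_{B\setminus\Omega}e^{-V_k}\dd x\le|\Omega_k\setminus\Omega|+e^{-k}|B|\to0$. So $J_k\to0$ in $L^1(B\setminus\Omega)$, by \eqref{eq:CS} and (B3).

Inside $\Omega$, the functions $\nabla\phi(u_k)=J_k-u_kv_k$ are equi-integrable, with $L^1$ norm at most $C(1+D_k^{1/2})$, by \eqref{eq:CS}, (B1) and \eqref{eq:drift}. By Chebyshev's inequality, $0\le\phi(u_k)\le\phi(2m/|\Omega|)$ on at least half of $\Omega$. Poincar\'e's inequality therefore controls the mean of $\phi(u_k)$ too, and
\begin{equation}\label{eq:W11}
\nm{\phi(u_k)}_{\WW^{1,1}(\Omega)}\le C\big(1+D_k^{1/2}\big).
\end{equation}
By the theorems of Rellich and Dunford--Pettis, we may assume that $\phi(u_k)$ converges to some $g$, a.e.\ and weakly in $\WW^{1,1}(\Omega)$. Then $u_k\to\phi^{-1}(g)$ a.e., and in $L^1(\Omega)$ by Vitali's theorem. Step 1 forces $g=\phi(u)$. Finally, $u_kv_k\to uv$ in $L^1(\Omega)$ by \eqref{eq:drift}. Together with (B3), this proves \eqref{eq:claim}.

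\emph{Step 3: integration in time.}
By (B2) and Fatou's lemma, $\ell(t)=\liminf_kD_k(t)$ is integrable. For a.e.\ $t$, apply \eqref{eq:claim} and \eqref{eq:W11} along a subsequence that attains $\ell(t)$. This gives
\[
\nm{\phi(u(t))}_{\WW^{1,1}(\Omega)}+\nm{J(t)}_{L^1(\Omega)}\le C\big(1+\ell(t)^{1/2}\big).
\]
Hence $\phi(u)\in L^2(0,T;\WW^{1,1}(\Omega))$ and $J\in L^1(\Omega_T)$. Fix $\xi\in C_c^\infty(Q_T;\RR^d)$ and consider the error
\[
e_k(t)=\nm{u_k(t)-u(t)}_{L^1(\RR^d)}+\Big|\int_{\RR^d}\big(J_k(t)-J(t)\big)\cdot\xi(t)\dd x\Big| .
\]
By \eqref{eq:CS} and Young's inequality, for every $\eps>0$,
\begin{equation}\label{eq:error}
e_k\le C\big(1+\ell^{1/2}+D_k^{1/2}\big)\le C_\eps\big(1+\ell^{1/2}\big)+\frac\eps2D_k .
\end{equation}
Thus $(e_k-\eps D_k)_+$ is dominated by the integrable function $C_\eps(1+\ell^{1/2})$. It also tends to zero for a.e.\ $t$. Indeed, \eqref{eq:error} shows that $D_k(t)$ is bounded on the set of indices for which $e_k(t)>\eps D_k(t)$. If this set is infinite, then $e_k(t)\to0$ along it by Step 2. Dominated convergence gives
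\[
\limsup_{k\to\infty}\int_0^Te_k\dd t\le\eps\,\sup_k\int_0^TD_k\dd t .
\]
Since $\eps$ is arbitrary, (B2) shows that $\int_0^Te_k\dd t\to0$. This proves the remaining convergences. With $\xi=\nabla\eta$, each term of \eqref{eq:weak} for $u_k$ in $\RR^d$ converges to the corresponding term for $u$ in $\Omega$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:L2} and \ref{thm:ent}}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
By Corollary~\ref{cor:L2}, Proposition~\ref{prop:limit} applies to any subsequence. Let $u$ be a resulting limit; it has mass $m$. Since $w_k\ge u_k$, Lemma~\ref{lem:L2} bounds $u_k$ in $L^\infty(0,T;L^2(\RR^d))$ and $J_k$ in $L^2(Q_T)$. In $\Omega$ we have
\[
|\nabla u_k|\le|\nabla\phi(u_k)|\le|J_k|+Cu_k .
\]
Hence $u_k\rightharpoonup u$ in $L^2(0,T;H^1(\Omega))$, and both $J$ and $\nabla\phi(u)=J-uv$ lie in $L^2(\Omega_T)$. By \eqref{eq:weak}, $\de_tu\in L^2(0,T;H^1(\Omega)')$, which together with $u\in L^2(0,T;H^1(\Omega))$ implies $u\in C([0,T];L^2(\Omega))$ \cite{LM}. Strong convergence in $L^2(\Omega_T)$ follows from Ehrling's inequality $\nm f_{L^2}^2\le\eps\nm{\nabla f}_{L^2}^2+C_\eps\nm f_{L^1}^2$ on $\Omega$, applied to $f=u_k(t)-u(t)$, for which $\nm f_{L^1}\le2m$.

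It remains to prove uniqueness, which gives convergence of the whole sequence. Let $\tilde u$ be another $L^2$ solution in $\Omega$ with datum $u_0$. The difference $z=u-\tilde u$ has zero mean, so the Neumann problem $-\Delta\psi(t)=z(t)$ has a weak solution of zero mean. We test the difference of the equations with $\psi$. Using $\phi'\ge1$ and $|\nabla W*z|\le C\nm z_{L^2}$, we find
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\nm{\nabla\psi}_{L^2}^2
&=-\int_\Omega\big(\phi(u)-\phi(\tilde u)\big)z\dd x-\int_\Omega\big(zv+\tilde u\,\nabla W*z\big)\cdot\nabla\psi\dd x\\
&\le-\nm z_{L^2}^2+C\nm z_{L^2}\nm{\nabla\psi}_{L^2}\le C\nm{\nabla\psi}_{L^2}^2 .
\end{align*}
As $\psi(0)=0$, Gronwall's lemma gives $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
By point 3 of Assumption~\ref{hyp:ent}, $\phi$ is an increasing homeomorphism of $[0,\infty)$. By Corollary~\ref{cor:ent}, Proposition~\ref{prop:limit} applies to any subsequence. The limit is a weakly continuous curve of probability densities on $\Omega$ starting from $u_0$. On a bounded set, weak convergence of probability measures is equivalent to convergence in $\mathcal P_2$ \cite[Proposition 7.1.5]{AGS}. Hence $u\in C([0,T];\mathcal P_2(\Omega))$.
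\end{proof}

\end{document}
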